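\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newcommand{\cat}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\coi}{\operatorname{coind}}
\newcommand{\ke}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\modl}{\operatorname{mod}\Lambda}
\newcommand{\ko}{\mathrm{K}_0(\modl)}
\newcommand{\xto}[1]{\xrightarrow{\,#1\,}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}

\begin{document}

\title[A short proof of Palu's multiplication formula]
{A short proof of Palu's multiplication formula for cluster characters}
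\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Palu proved that the Caldero--Chapoton map attached to a cluster-tilting
object of a Hom-finite 2-Calabi--Yau triangulated category is a cluster
character. We give a short proof of this theorem, over any algebraically
closed field. We show that a pair of submodules lifts to the middle term of
a triangle if and only if the connecting morphism lies in the image of one
composition map, if and only if it lies in the kernel of another. The
2-Calabi--Yau duality exchanges these two conditions, and the dichotomy
behind the multiplication formula follows at once.
\end{abstract}

\maketitle

\section*{Introduction}

The cluster algebras of S.~Fomin and A.~Zelevinsky \cite{FZ} are built from
exchange relations, each of which writes a product of two generators as a sum
of two monomials. In a cluster category \cite{BMRRT}, the two monomials
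correspond to two triangles. The link is made by the map $M\mapsto X_M$ of
P.~Caldero and F.~Chapoton \cite{CC}: When $\Ext^1(L,M)$ has dimension one,
it satisfies
$$
X_LX_M=X_B+X_{B'},
$$
with $B$ and $B'$ the non-split extensions of $L$ by $M$ and of $M$ by $L$.
This formula is due to P.~Caldero and B.~Keller, in \cite{CK1} for Dynkin
quivers and in \cite{CK2} for acyclic ones. Its analogue for preprojective
algebras is in \cite{GLS}. Y.~Palu \cite[theorem~1.4]{P1} established it for
every cluster-tilting object $T$ of every Hom-finite 2-Calabi--Yau
triangulated category $\cat$. Our purpose is to simplify the proof of his
theorem.

Write $F=\cat(T,?)$. The monomials of $X_MX_L$ come from pairs of submodules
$U\subset FM$ and $V\subset FL$. The hard step is a dichotomy: Each such pair
is induced by a submodule of exactly one of $FB$ and $FB'$. In
\cite[lemma~4.2]{P1}, being induced from $FB$ is translated into the existence
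of two morphisms subject to three conditions, which involve the ideals $(T)$
and $(\Sigma T)$. A second argument adjusts these morphisms so that one
determines the other. The resulting linear system is then dualised in
\cite[proposition~4.3]{P1}, by means of a duality between ideals and quotient
categories \cite[lemma~3.3]{P1}.

The theorem has since been carried over to other categories in \cite{FK},
\cite{Pl}, \cite{WWZ}, \cite{GP}, and to larger extension spaces in
\cite{P2}, \cite{KPQ}, \cite{XXY}, \cite{DXZ}. As far as we know, these works
all quote or adapt the argument just described; see for instance
\cite[section~2.1]{XXY}. A direct treatment of a special case, in which one of
the two objects comes from the rigid object defining the character, is given
by T.~Holm and P.~J{\o}rgensen in \cite[section~4]{HJ}.

We proceed differently. A submodule $U\subset FM$ is the image of a projective
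module, and also the kernel of a map to an injective module. Taking a cone and
a cocone in $\cat$ produces morphisms $M_U\to M\to M^U$. We prove that the
sequence
$$
\cat(L^V,\Sigma M_U)\longrightarrow\cat(L,\Sigma M)
\longrightarrow\cat(L_V,\Sigma M^U)
$$
is exact, and that the image of its first map consists of the extensions along
which $(U,V)$ lifts. Its dual is the same sequence with $(M,U)$ and $(L,V)$
interchanged, and this gives the dichotomy. The proof takes one octahedron and
one nine-diagram. No quotient category appears, no morphism has to be
adjusted, and the only duality used is the one in the hypotheses.

The overall plan remains that of \cite{CC}, \cite{CK2} and \cite{P1}: One
compares exponents, proves the dichotomy, and counts along affine fibres. The
results on exponents are Palu's. We reach them by a shorter route, which needs
neither a horseshoe lemma nor the lifting of short exact sequences to
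triangles. No result of \cite{P1} or of its successors is assumed.

Section~\ref{s:main} fixes the setting and states the theorem.
Section~\ref{s:ind} deals with the exponents, and section~\ref{s:dicho}, which
does not depend on it, with the dichotomy. The two are combined in
section~\ref{s:mf}. Section~\ref{s:ex} contains an example.

\section{Main result}\label{s:main}

Throughout, $k$ is an algebraically closed field, $D=\Hom_k(?,k)$, and $\cat$
is a Hom-finite $k$-linear triangulated category with split idempotents and
suspension $\Sigma$. We suppose that
\begin{itemize}
\item[a)] $\cat$ is 2-Calabi--Yau, that is,
$\cat(X,\Sigma Y)\simeq D\cat(Y,\Sigma X)$ naturally in $X$ and $Y$;
\item[b)] $T$ is a cluster-tilting object, that is, $\cat(X,\Sigma T)=0$ if
and only if $X\in\add T$.
\end{itemize}
Put $\Lambda=\operatorname{End}_\cat(T)$ and $F=\cat(T,?):\cat\to\modl$. The
functor $F$ sends triangles to long exact sequences and vanishes on
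$\add\Sigma T$. The next facts are standard, cf.~\cite[section~2]{KR}. We
recall why they hold.

\begin{prop}\label{prop:basic}\leavevmode
\begin{enumerate}
\item Each object $X$ lies in a triangle $T''\to T'\to X\to\Sigma T''$ with
$T',T''\in\add T$. A morphism killed by $F$ factors through $\add\Sigma T$.
\item The map $\cat(X,Y)\to\Hom_\Lambda(FX,FY)$ is bijective if $X\in\add T$
or if $Y\in\add\Sigma^2T$. The functor $F$ identifies $\add T$ with the
projective modules and $\add\Sigma^2T$ with the injective modules.
\item Each module in $\modl$ is isomorphic to some $FX$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Choose $T'\to X$ with $T'\in\add T$ and $FT'\to FX$ onto. Its cocone $T''$
satisfies $F\Sigma T''=0$, so it lies in $\add T$ by a) and b). A morphism
$X\to Y$ killed by $F$ vanishes on $T'$, hence factors through $\Sigma T''$.
(2) Apply Yoneda's lemma, using for $\Sigma^2T$ the natural isomorphisms
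$\cat(X,\Sigma^2T)\simeq DFX\simeq\Hom_\Lambda(FX,D\Lambda)$.
(3) Lift a projective presentation to $\add T$ and take its cone.
\end{proof}

We also use the nine-diagram lemma, valid in any triangulated category
(\cite[proposition~1.1.11]{BBD}, \cite[lemma~2.6]{May}): A commutative square,
together with chosen triangles on its four sides, extends to a $3\times3$
diagram whose rows and columns are triangles. All its squares commute, except
the one formed by four connecting morphisms, which anticommutes.

\begin{defi}[\cite{P1}]
A map $M\mapsto X_M$ from the isomorphism classes of objects of $\cat$ to a
commutative ring is a cluster character if $X_{L\oplus M}=X_LX_M$ for all $L$
and $M$, and if $X_LX_M=X_B+X_{B'}$ whenever $\dim\cat(L,\Sigma M)=1$ and
$$
\Delta: M\xto{i}B\xto{p}L\xto{\eps}\Sigma M,\qquad
\Delta': L\xto{i'}B'\xto{p'}M\xto{\eps'}\Sigma L
$$
are non-split triangles.
\end{defi}

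Let $T_1,\dots,T_n$ represent the indecomposable summands of $T$, and let
$S_r$ be the simple top of $FT_r$. For modules $N$ and $N'$, set
\begin{align*}
\langle N,N'\rangle&=\dim\Hom_\Lambda(N,N')-\dim\Ext^1_\Lambda(N,N'),\\
\langle N,N'\rangle_a&=\langle N,N'\rangle-\langle N',N\rangle,\\
\theta(N)&=\big(\langle S_r,N\rangle_a\big)_{1\le r\le n}\in\Z^n .
\end{align*}
The following lemma of \cite{P1} is proved again in section~\ref{ss:tri}.

\begin{lem}\label{lem:theta}
The map $\theta$ is additive on short exact sequences. It thus defines a
homomorphism $\ko\to\Z^n$, $e\mapsto\theta(e)=(\langle S_r,e\rangle_a)_r$.
\end{lem}

For $e\in\ko$, let $\Gr_e(N)$ be the projective variety of submodules of $N$
of class $e$. Let $\chi$ be the Euler characteristic for \'etale cohomology
with proper support. All we need is that $\chi$ is additive on partitions into
locally closed subsets (so that it extends to constructible sets), is
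multiplicative on products, and equals $1$ on affine spaces.

Set $X^T_{\Sigma T_r}=x_r$ and, for the other indecomposable objects $M$,
$$
X^T_M=\sum_e\chi(\Gr_eFM)\prod_{r=1}^n
x_r^{\langle S_r,e\rangle_a-\langle S_r,FM\rangle}.
$$
For an arbitrary object, take the product over a decomposition into
indecomposables.

\begin{theo}[Palu]\label{theo:main}
The fractions $X^T_M$ form a cluster character on $\cat$ with values in
$\mathbb{Q}(x_1,\dots,x_n)$.
\end{theo}

\section{Index, coindex and exponents}\label{s:ind}

\subsection{Index and coindex}

Let $m_r(X)$ be the multiplicity of $\Sigma T_r$ as a direct summand of $X$.
Define two vectors in $\Z^n$ by
$$
\ind X=\big(\langle FX,S_r\rangle-m_r(X)\big)_r,\qquad
\coi X=\big(\langle S_r,FX\rangle-m_r(X)\big)_r .
$$
They are additive on direct sums, and by construction
\begin{equation}\label{eq:theta}
\theta(FX)=\coi X-\ind X .
\end{equation}
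For $T'\in\add T$, let $[T']\in\Z^n$ list the multiplicities of the $T_r$ in
$T'$. The argument of \cite[lemma~2.3]{P1} shows that these are the usual
index and coindex:

\begin{lem}\label{lem:ind}
Let $T',T''\in\add T$.
\begin{enumerate}
\item If $T''\xto{d}T'\to X\to\Sigma T''$ is a triangle, then
$\ind X=[T']-[T'']$.
\item If $X\to\Sigma^2T'\xto{d}\Sigma^2T''\to\Sigma X$ is a triangle, then
$\coi X=[T']-[T'']$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The map $Fd$ is a projective presentation of $FX$. Hence $d$ is the direct
sum of an isomorphism, a morphism with target $0$, and a morphism inducing a
minimal presentation. The formula is clear for the first two summands, so
assume that $Fd$ is minimal. The $r$th entries of $[T']$ and $[T'']$ are then
the dimensions of $\Hom_\Lambda(FX,S_r)$ and $\Ext^1_\Lambda(FX,S_r)$.
Moreover $m_r(X)=0$. Indeed, a retraction $X\to\Sigma T_r$ would factor
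through $\Sigma T''$. We would get a section $T_r\to\Sigma^{-1}X\to T''$
killed by $d$, contrary to minimality.

(2) The argument is dual, since $0\to FX\to F\Sigma^2T'\to F\Sigma^2T''$ is an
injective copresentation.
\end{proof}

Rotating a triangle of the first kind for $\Sigma^{-1}X$ gives one of the
second kind for $X$, with $T'$ and $T''$ interchanged. So triangles of the
second kind always exist, and
\begin{equation}\label{eq:shift}
\coi X=-\ind\Sigma^{-1}X .
\end{equation}

\subsection{Behaviour on triangles}\label{ss:tri}

\begin{lem}\label{lem:cone}
If $P\to X\to Y\to\Sigma P$ is a triangle with $P\in\add T$, then
$\ind Y=\ind X-[P]$.
\end{lem}

\begin{proof}
Take $T'\to X$ with cone $\Sigma T''$ as in proposition~\ref{prop:basic}(1).
By the octahedral axiom, the cone of $T'\to X\to Y$ is an extension of
$\Sigma P$ by $\Sigma T''$. This extension splits, as $\cat(P,\Sigma T'')=0$.
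Thus $\ind Y=[T']-[T''\oplus P]$.
\end{proof}

The next statement is a rotated form of \cite[proposition~2.2]{P1}.

\begin{prop}\label{prop:ind}
For each triangle $X\xto{f}Y\xto{g}Z\to\Sigma X$, we have
$$
\theta(\im Ff)=\coi Y-\ind X-\coi Z .
$$
\end{prop}

\begin{proof}
Take a triangle $\Sigma T''\to Z\xto{h}\Sigma^2T'\to\Sigma^2T''$ with
$T',T''\in\add T$, so that $\coi Z=[T']-[T'']$. Let $N$ be the cocone of $hg$.
Its definition and the octahedral axiom give triangles
$$
\Sigma T'\to N\to Y\xto{hg}\Sigma^2T'
\qquad\text{and}\qquad
T''\to X\to N\to\Sigma T'' .
$$
Since $F$ kills $\Sigma T'$ and $\Sigma T''$, we have
$FN\simeq\ke F(hg)=\ke Fg=\im Ff$. Apply lemma~\ref{lem:cone} to the
desuspension of the first triangle and to the second one. With
\eqref{eq:shift}, this yields
$$
\coi N=\coi Y-[T'],\qquad \ind N=\ind X-[T''].
$$
Subtract, and use \eqref{eq:theta}.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:theta}]
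By proposition~\ref{prop:basic}, each module has the form $FY$, and each
submodule $U\subset FY$ has the form $\im Ff$ for some $f:X\to Y$. Complete
$f$ to a triangle with cone $Z$. Proposition~\ref{prop:ind}, for this triangle
and for its rotation, gives
$$
\theta(U)=\coi Y-\ind X-\coi Z,\qquad
\theta(FY/U)=\coi Z-\ind Y-\coi\Sigma X .
$$
By \eqref{eq:shift}, the sum is $\coi Y-\ind Y=\theta(FY)$.
\end{proof}

\section{Dichotomy}\label{s:dicho}

Let $M$ be an object and $U$ a submodule of $FM$. Write $U$ as a quotient of a
projective module, and embed $FM/U$ into an injective module. By
proposition~\ref{prop:basic}(2), we obtain morphisms $a_U:P_U\to M$ and
$b_U:M\to I_U$ with
$$
P_U\in\add T,\qquad I_U\in\add\Sigma^2T,\qquad \im Fa_U=U=\ke Fb_U .
$$
Fix such morphisms and complete them to triangles
$$
P_U\xto{a_U}M\xto{q_U}M^U\to\Sigma P_U,\qquad
M_U\xto{j_U}M\xto{b_U}I_U\to\Sigma M_U .
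$$
Then $\im Fj_U=U=\ke Fq_U$. The same notation is used for a submodule $V$ of
$FL$.

Given a triangle $\Delta:M\xto{i}B\xto{p}L\xto{\eps}\Sigma M$, we say that
$(U,V)$ \emph{lifts along} $\Delta$ if some submodule $E\subset FB$ satisfies
$(Fi)^{-1}E=U$ and $(Fp)E=V$.

\begin{prop}\label{prop:lift}
For any triangle $\Delta$ and any submodules $U\subset FM$ and $V\subset FL$,
the following are equivalent:
\begin{itemize}
\item[i)] The pair $(U,V)$ lifts along $\Delta$.
\item[ii)] The morphism $\eps$ factors as
$L\xto{q_V}L^V\longrightarrow\Sigma M_U\xto{\Sigma j_U}\Sigma M$.
\item[iii)] The composition
$L_V\xto{j_V}L\xto{\eps}\Sigma M\xto{\Sigma q_U}\Sigma M^U$ is zero.
\end{itemize}
\end{prop}

\begin{proof}
i) $\Rightarrow$ ii). Lift $Fa_V$ along the surjection $E\to V$, and extend
the map $FM/U\to FI_U$ along the injection $FM/U\to FB/E$. By
proposition~\ref{prop:basic}(2), this gives morphisms $s:P_V\to B$ and
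$t:B\to I_U$ such that
$$
ps=a_V,\qquad ti=b_U,\qquad ts=0 .
$$
Let $c:B\to C$ be the cone of $s$. The octahedral axiom for the composition
$ps=a_V$ provides a triangle
$$
C\longrightarrow L^V\xto{\eta}\Sigma M\xto{-\Sigma(ci)}\Sigma C
\qquad\text{with}\qquad \eta\,q_V=\eps .
$$
As $ts=0$, the morphism $t$ factors through $c$, so $b_U=ti$ factors through
$ci$. Hence $(\Sigma b_U)\eta=0$, and $\eta$ factors through $\Sigma j_U$.

\smallskip
ii) $\Rightarrow$ iii). The functor $F$ kills $q_Vj_V$ and $q_Uj_U$, so both
factor through $\add\Sigma T$. By ii), the composition in iii) begins with
$q_Vj_V$ and ends with $\Sigma(q_Uj_U)$. It therefore factors through a
morphism from $\add\Sigma T$ to $\add\Sigma^2T$, and such a morphism is zero.

\smallskip
iii) $\Rightarrow$ i). By iii), we have $\eps j_V=(\Sigma a_U)\eps_1$ for some
$\eps_1:L_V\to\Sigma P_U$. The nine-diagram lemma, applied to the desuspension
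of this square, gives a commutative diagram
$$
\xymatrix{
P_U\ar[r]\ar[d]_{a_U} & B_1\ar[r]^{p_1}\ar[d] &
L_V\ar[r]^{\eps_1}\ar[d]^{j_V} & \Sigma P_U\ar[d]^{\Sigma a_U}\\
M\ar[r]^{i}\ar[d]_{q_U} & B\ar[r]^{p}\ar[d] &
L\ar[r]^{\eps}\ar[d]^{b_V} & \Sigma M\ar[d]^{\Sigma q_U}\\
M^U\ar[r]^{i_2} & B_2\ar[r] & I_V\ar[r] & \Sigma M^U
}
$$
whose rows are triangles and whose columns extend to triangles. Put
$$
E=\im(FB_1\to FB)=\ke(FB\to FB_2).
$$
Since $F\Sigma P_U=0$, the map $Fp_1$ is surjective, so $(Fp)E=\im Fj_V=V$.
Since $F\Sigma^{-1}I_V=0$, the map $Fi_2$ is injective, so
$(Fi)^{-1}E=\ke Fq_U=U$.
\end{proof}

We recover \cite[proposition~4.3]{P1}:

\begin{cor}\label{cor:dicho}
Suppose that $\dim\cat(L,\Sigma M)=1$ and that the triangles $\Delta$ and
$\Delta'$ do not split. Then $(U,V)$ lifts along $\Delta$ if and only if
$(V,U)$ does not lift along $\Delta'$.
\end{cor}

\begin{proof}
By naturality of the 2-Calabi--Yau isomorphism, the maps
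\begin{align*}
\varphi&:\cat(L^V,\Sigma M_U)\to\cat(L,\Sigma M),
& \xi&\mapsto(\Sigma j_U)\,\xi\,q_V,\\
\psi&:\cat(M,\Sigma L)\to\cat(M_U,\Sigma L^V),
& \xi'&\mapsto(\Sigma q_V)\,\xi'\,j_U
\end{align*}
are transposes of each other. The target of $\varphi$ is the line spanned by
$\eps$, so by ii) the pair $(U,V)$ lifts along $\Delta$ exactly when
$\varphi\neq0$. The source of $\psi$ is the line spanned by $\eps'$, so by
iii) the pair $(V,U)$ lifts along $\Delta'$ exactly when $\psi=0$.
\end{proof}

\noindent{\itshape Remark}: In any dimension, $\im\varphi$ is the orthogonal
of $\ke\psi$. Hence the extensions along which $(U,V)$ lifts and those along
which $(V,U)$ lifts form two subspaces, each the orthogonal of the other. This
is the known form of the dichotomy for larger extension spaces, cf.~\cite{GLS}
and \cite[section~2.1]{XXY}.

\section{The multiplication formula}\label{s:mf}

\subsection{Affine fibres}

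The next lemma goes back to \cite[section~3]{CC}. In positive characteristic,
Euler characteristics cannot in general be computed fibre by fibre, so we
check that the map in question is piecewise trivial.

\begin{lem}\label{lem:fibres}
Let $A\xto{\iota}N\xto{\pi}C$ be a sequence in $\modl$ which is exact at $N$,
and let $K=\ke\iota$. For $e,f\in\ko$, let $G_{e,f}$ be the variety of
submodules $E\subset N$ with $[\iota^{-1}E]=e$ and $[\pi E]=f$. Let $W_{e,f}$
be its image in $\Gr_eA\times\Gr_fC$ under $E\mapsto(\iota^{-1}E,\pi E)$. Then
$W_{e,f}$ is constructible and, for each $g\in\ko$,
$$
\chi(\Gr_gN)=\sum_{e+f=g+[K]}\chi(W_{e,f}).
$$
\end{lem}

\begin{proof}
The exact sequence $0\to K\to\iota^{-1}E\to E\to\pi E\to0$ shows that
$\Gr_gN$ is the disjoint union of the $G_{e,f}$ with $e+f=g+[K]$. These are
locally closed, being defined by rank conditions. It remains to compare
$G_{e,f}$ with $W_{e,f}$.

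Replacing $A$ by $A/K$ and $C$ by $\im\pi$, we may assume that the sequence is
short exact. Write $N=A\oplus C$ as a vector space, with
$(a,v)\lambda=(a\lambda+\gamma_\lambda(v),v\lambda)$ for $\lambda\in\Lambda$.
The subspaces of $N$ lying over a pair of submodules $(U,V)$ are the graphs
$$
\{(a,v)\in A\oplus V\;:\;a+U=\sigma(v)\},\qquad\sigma\in\Hom_k(V,A/U).
$$
They form a vector bundle over $\Gr_eA\times\Gr_fC$. A graph is a submodule if
and only if
$$
\sigma(v\lambda)-\sigma(v)\lambda=\gamma_\lambda(v)+U
\qquad\text{for all }v\in V,\ \lambda\in\Lambda .
$$
Locally on the base, this is a finite system of inhomogeneous linear equations
in $\sigma$, with coefficients regular in $(U,V)$. By Gaussian elimination,
the base is a finite disjoint union of locally closed pieces, over each of
which $G_{e,f}$ is either empty or the product of the piece with an affine
space. So $W_{e,f}$ is constructible and $\chi(G_{e,f})=\chi(W_{e,f})$.
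\end{proof}

\subsection{Proof of theorem \ref{theo:main}}

Write $x^v=\prod_rx_r^{v_r}$ for $v\in\Z^n$. For every object $M$, put
$$
X_M=x^{-\coi M}\sum_e\chi(\Gr_eFM)\,x^{\theta(e)} .
$$
By the definition of the coindex, $X_M=X^T_M$ when $M$ is indecomposable or
zero.

Let $\Delta:M\xto{i}B\xto{p}L\to\Sigma M$ be any triangle, and let $K=\ke Fi$.
Proposition~\ref{prop:ind} for $\Sigma^{-1}L\to M\to B\to L$, together with
\eqref{eq:shift}, gives
$$
\coi B+\theta(K)=\coi M+\coi L .
$$
Let $W_{e,f}(\Delta)\subset\Gr_eFM\times\Gr_fFL$ be the set of pairs which
lift along $\Delta$. By lemmas \ref{lem:fibres} and \ref{lem:theta},
\begin{equation}\label{eq:XB}
\begin{aligned}
X_B&=x^{-\coi B}\sum_{e,f}\chi\big(W_{e,f}(\Delta)\big)\,
x^{\theta(e)+\theta(f)-\theta(K)}\\
&=\sum_{e,f}\chi\big(W_{e,f}(\Delta)\big)\,
x^{\theta(e)-\coi M}\,x^{\theta(f)-\coi L}.
\end{aligned}
\end{equation}
The product $X_MX_L$ is given by the last sum with $\Gr_eFM\times\Gr_fFL$ in
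place of $W_{e,f}(\Delta)$.

If $\Delta$ splits, every pair $(U,V)$ lifts, to $U\oplus V$. Hence
$X_{M\oplus L}=X_MX_L$, and so $X_M=X^T_M$ for all objects $M$.

Suppose now that $\dim\cat(L,\Sigma M)=1$ and that $\Delta$ and $\Delta'$ do
not split. By corollary~\ref{cor:dicho}, the variety $\Gr_eFM\times\Gr_fFL$ is
the disjoint union of $W_{e,f}(\Delta)$ and of $W_{f,e}(\Delta')$, the latter
with its two factors interchanged. Adding the equalities \eqref{eq:XB} for
$\Delta$ and for $\Delta'$, we find $X_B+X_{B'}=X_MX_L$. \qed

\section{An example}\label{s:ex}

Let $\cat$ be the cluster category of type $A_2$, and let $T=T_1\oplus T_2$ be
the image of the path algebra, numbered so that $FT_1=S_1$. Let $M=T_1$, and
let $L$ be the indecomposable object with $FL=S_2$. Then $M\simeq\Sigma L$,
and the middle terms are $B=T_2$ and $B'=0$.

There are four pairs $(U,V)$. The submodules $0$, $S_1$ and $FT_2$ of $FB$
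induce $(0,0)$, $(S_1,0)$ and $(S_1,S_2)$. For the pair $(0,S_2)$, we may take
$P_U=0$ and $I_V=0$, so that $q_U$ and $j_V$ are identities. The composition
in condition iii) is then $\eps$, which is not zero. This pair must therefore
come from $B'$, and it accounts for the last term in
$$
X_MX_L=\frac{1+x_2}{x_1}\cdot\frac{1+x_1}{x_2}
=\frac{1+x_1+x_2}{x_1x_2}+1=X_B+X_{B'} .
$$

\end{document}
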